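\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Planar shear-thinning flows with perfect slip]{Global strong solvability of planar shear-thinning and viscoplastic flows with perfect slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Non-stationary flows of shear-thinning fluids in a smooth bounded planar domain are studied under the perfect slip boundary condition. For power-law fluids, global strong solutions with large data were known when the exponent satisfies $p\ge5/3$. We construct them for every $p\in(1,2]$ and for the logarithmic Prandtl--Eyring law, with or without a yield stress. The velocity is unique, and for $p>1$ it is unique even among Leray--Hopf solutions. The proof combines a second-order estimate, which needs no derivative of the pressure generated by the singular stress, with a modification of the vorticity in a boundary layer whose width is adapted to the enstrophy. For Bingham fluids we also obtain a short-time $H^1$-bound independent of the viscosity, and hence strong solutions of the inviscid Bingham equations in a curved domain.
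\end{abstract}
\maketitle

\section{Introduction}
Polymer solutions, blood, muds and pastes are shear-thinning: their apparent viscosity falls as the shear rate grows. Many of them also have a yield stress, below which they do not deform. The viscous dissipation of such materials is weak at high shear rates, so that global well-posedness is a difficult question even in two dimensions.

Let $\Omega\subset\mathbb R^2$ be a bounded domain whose boundary $\Gamma$ is of class $C^\infty$, and let $0<T<\infty$. The subject of this paper is the system
\begin{align}
&u'+(u\cdot\nabla)u-\Div S+\nabla\pi=f,\quad \Div u=0\quad\text{in }Q:=(0,T)\times\Omega,\label{pde}\\
&\quad\begin{cases}S=s(|Du|)\dfrac{Du}{|Du|}&\text{if }Du\ne0,\\ |S|\le s(0)&\text{if }Du=0,\end{cases}\label{law}\\
&u\cdot n=0,\quad \tau\cdot Sn=0\quad\text{on }(0,T)\times\Gamma,\label{bc}\\
&u(0)=u_0\quad\text{in }\Omega.\label{ic}
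\end{align}
The unknowns are the velocity $u$, the pressure $\pi$ and the symmetric trace-free stress $S$. We write $Du=(\nabla u+\nabla u^\top)/2$, and $n,\tau$ are the outer unit normal and the unit tangent. The flow curve $s:[0,\infty)\to[0,\infty)$ is continuous, and $s(0)\ge0$ is the yield stress. Our structural assumption is that, for some $p\in[1,2]$ and $c_0,C_0>0$,
\begin{equation}\label{H}
s-c_0a_p\ \text{ is non-decreasing},\qquad s\le C_0(1+a_p),\qquad\text{where } a_p(t):=\int_0^t(1+r)^{p-2}\,dr.
\end{equation}
For $p>1$ this covers the power law $\nu t^{p-1}$, the Carreau law $\nu(1+t^2)^{(p-2)/2}t$ and the Herschel--Bulkley law $g+\nu t^{p-1}$. The Bingham and Casson laws correspond to $p=2$, and the Prandtl--Eyring law $\nu\operatorname{arsinh}t$ to $p=1$.

Let us review what is known in two dimensions. Weak solutions exist for all $p>1$; see \cite{DRW} for the no-slip condition and \cite{BGMS} for slip conditions and laws with a yield stress. In the space-periodic case the convection term drops out of the enstrophy balance. This gives global $H^1$-bounds for all $p>1$ \cite[Chapter 5]{MNRR} and global solutions for some models with $p=1$ \cite{LM}. It is also the starting point for the H\"older continuity of $\nabla u$ proved in \cite{KMS} for $p>4/3$. In bounded domains, global regular solutions were obtained in \cite{Kap} for $2\le p<4$ under the no-slip condition and in \cite{Tic} for $p\ge2$ under \eqref{bc}. The closest result to ours is due to M\'acha and Tich\'y \cite{MT}. They treat \eqref{bc} for $5/3\le p\le2$, for laws with bounded viscosity (hence without yield stress) in non-circular domains, and they reach H\"older continuous gradients. We know of no global large-data result on strong solutions in a general curved domain for $p<5/3$.

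There are two difficulties. First, $S$ may be a singular function of $Du$, in which case neither $\Div S$ nor $\nabla\pi$ can be estimated. Here we adopt the key idea of Fukao and Kashiwabara \cite{FK}, who proved $H^2$-regularity for a Bingham model with the full gradient and a yield stress vanishing on $\Gamma$. When the equation is tested with second derivatives of the velocity, perfect slip reduces the boundary terms to first-order ones. The singular stress is then used only through its monotonicity and its size, and the associated pressure is never differentiated.

Second, on a curved wall the vorticity equals $2\kappa\,u\cdot\tau$, where $\kappa$ is the curvature. The usual remedy is to subtract an extension of this boundary value from the vorticity, cf.\ \cite{KT,MT}. The convection term then no longer cancels, and it leaves a remainder of the type $\int|u||\nabla u|^2$. For a vortex of speed $U\gg1$ and diameter $1/U$, which has energy of order one, the remainder has size $U^3$, whereas the dissipation of enstrophy has size $U^{2p}$. Thus the remainder is supercritical for $p<3/2$.

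The first objective of this paper is to prove global existence and uniqueness of strong solutions in the whole range $1\le p\le2$ (Theorems \ref{thm:ex} and \ref{thm:un}). The main observation is that the boundary value should be subtracted only in a layer of width $\eta$, in the spirit of Kato's corrector \cite{Kato}. If $E$ is the current size of the enstrophy and $\eta$ is a small multiple of $(E\log E)^{-1}$, the remainder can be absorbed by the dissipation. The steep cut-off has a price, but the slip condition limits it to $\eta^{-1}b(t)$, where $b$ is integrable in time by the energy identity. In effect one obtains $E'\le Cb(t)E\log E$, which excludes blow-up.

The last section concerns the inviscid Bingham law $s\equiv g$, which lies outside \eqref{H} and whose study goes back to Lions \cite{Lio}. For the corresponding stationary minimization problem, Bouchut, Carstensen and Ern \cite{BCE} proved interior $H^1$-regularity and pointed out the difficulty of handling the boundary. We prove an $H^1$-bound up to $\Gamma$ for the evolution problem, uniformly in the viscosity, and pass to the inviscid limit (Theorem \ref{thm:inv}). This second result is local in time, and we do not prove uniqueness of the limit.

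The norms of $L^r(\Omega)$ and $W^{m,r}(\Omega)$ are written $\|\cdot\|_r$ and $\|\cdot\|_{m,r}$ for scalars, vectors and matrices alike, and $(\cdot,\cdot)$ is the $L^2(\Omega)$-product. Matrices carry the Frobenius norm. We set $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. The letters $c,C$ stand for positive constants, which never depend on the layer width $\eta$.

\section{Weak formulations and the regularized problem}
We work with the spaces
\begin{align*}
H_\sigma&=\{v\in L^2(\Omega)\mid\Div v=0,\ v\cdot n=0\text{ on }\Gamma\},\qquad V_\sigma=H_\sigma\cap H^1(\Omega),\\
W&=\{v\in V_\sigma\cap H^2(\Omega)\mid\tau\cdot(Dv)n=0\text{ on }\Gamma\}.
\end{align*}
The Helmholtz projection onto $H_\sigma$ is $Pw=w-\nabla h$, where $\Delta h=\Div w$ and $\partial_nh=w\cdot n$. It is bounded on $L^r$ and $W^{1,r}$ for $1<r<\infty$, and it preserves smoothness. Throughout the paper the data satisfy
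\begin{equation}\label{data}
u_0\in V_\sigma,\qquad f\in L^2(0,T;H^1(\Omega)).
\end{equation}

We call $u\in L^\infty(0,T;V_\sigma)\cap H^1(0,T;H_\sigma)$ a \emph{strong solution} if $u(0)=u_0$ and there is a symmetric trace-free $S\in L^2(Q)$, satisfying \eqref{law} a.e., such that
\begin{equation}\label{wf}
(u'+(u\cdot\nabla)u,v)+(S,Dv)=(f,v)\qquad\forall v\in V_\sigma,\ \text{for a.a. }t.
\end{equation}
A pressure $\pi(t)\in L^2(\Omega)$ is then recovered from the inf-sup condition.

For $p>1$, we call $v\in C_w([0,T];H_\sigma)\cap L^p(0,T;W^{1,p}(\Omega))$ a \emph{Leray--Hopf solution} if there is a stress $\tilde S\in L^{p'}(Q)$, related to $Dv$ by \eqref{law}, such that for all $t\in[0,T]$
\begin{gather}
(v(t),\varphi(t))-(u_0,\varphi(0))=\int_0^t\big[(v,\varphi')+(v\otimes v-\tilde S,D\varphi)+(f,\varphi)\big],\label{LH1}\\
\tfrac12\|v(t)\|_2^2+\int_0^t(\tilde S,Dv)\le\tfrac12\|u_0\|_2^2+\int_0^t(f,v).\label{LH2}
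\end{gather}
Here $\varphi\in C^\infty(\overline Q)$ is arbitrary, subject to $\varphi(t)\in V_\sigma$.

\subsection{Modified vorticity}
Let $d=\operatorname{dist}(\cdot,\Gamma)$ and $\Omega_\eta=\{x\in\Omega\mid d(x)<\eta\}$. Fix $\eta_0\in(0,1/e]$ so small that normal coordinates are smooth on $\overline{\Omega_{2\eta_0}}$. In this collar we put $n=-\nabla d$ and $\tau=n^\perp$, so that $\partial_nn=\partial_n\tau=0$, and we write $B_{n\tau}=\tau\cdot Bn$ for a matrix $B$. The curvature is defined on $\Gamma$ by $\partial_\tau n=\kappa\tau$ and is extended constantly along normals.

Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $0<\eta\le\eta_0$ and $v\in V_\sigma$ define
\[
k_\eta=\chi(d/\eta)\,\kappa\tau,\qquad \zeta_\eta(v)=\curl v-2k_\eta\cdot v,\qquad E(v)=1+\|v\|_{1,2}^2 .
\]
The div--curl estimate $\|v\|_{1,2}\le C(\|\curl v\|_2+\|v\|_2)$ provides $C_1\ge1$, independent of $\eta$, such that
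\begin{equation}\label{equiv}
\|\zeta_\eta(v)\|_2^2\le C_1E(v),\qquad E(v)\le C_1\big(1+\|v\|_2^2+\|\zeta_\eta(v)\|_2^2\big).
\end{equation}

Let $v\in W$ and $\zeta=\zeta_\eta(v)$. Differentiating $v\cdot n=0$ along $\Gamma$ gives $2(Dv)_{n\tau}=\curl v-2\kappa\,v\cdot\tau$ on $\Gamma$, cf.\ \cite{CMR}. Hence
\begin{equation}\label{zeta}
\zeta\in H^1_0(\Omega),\qquad \nabla^\perp\zeta=\Delta v-2\nabla^\perp(k_\eta\cdot v)\in H_\sigma.
\end{equation}
Our test function is the $H_\sigma$-gradient of $\frac12\|\zeta_\eta(v)\|_2^2$, namely
\[
L_\eta v:=-\nabla^\perp\zeta-2P(\zeta k_\eta).
\]
We have $-(w,\nabla^\perp\zeta)=(\curl w,\zeta)$ for $w\in H^1(\Omega)$. Since $\curl((v\cdot\nabla)v)=v\cdot\nabla\curl v$ and $(v\cdot\nabla\zeta,\zeta)=0$, it follows that
\begin{gather}
|(f,\nabla^\perp\zeta)|+|(f,L_\eta v)|\le C\|f\|_{1,2}E(v)^{1/2},\label{force}\\
-((v\cdot\nabla)v,\nabla^\perp\zeta)=2(v\cdot\nabla(k_\eta\cdot v),\zeta).\label{transport}
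\end{gather}

\subsection{Regular flow curves}
We call $s$ \emph{regular} if $s\in C^1([0,\infty))$, $s(0)=0$, and $s'$ is non-negative and bounded. Then $S(B)=s(|B|)B/|B|$ is a Lipschitz $C^1$-map. Its derivative is symmetric, with the eigenvalues $s'(|B|)$ and $s(|B|)/|B|$. For $v\in W$, the field $S=S(Dv)$ lies in $H^1(\Omega)$ and satisfies $S_{n\tau}=0$ on $\Gamma$. Therefore $-(\Div S,w)=(S,\nabla w)$ for all $w\in V_\sigma$. Moreover,
\[
\nabla S:\nabla Dv:=\sum_j\partial_jS:\partial_jDv\ge0.
\]
The next identity is the form in which we use the idea of \cite{FK}. Its boundary term contains no derivative of $S$ or of $Dv$.

\begin{lem}\label{lem:id}
If $s$ is regular, $v\in W$ and $S=S(Dv)$, then
\[
(\Div S,\Delta v)=\int_\Omega\nabla S:\nabla Dv+2\int_\Gamma\kappa\,S:Dv.
\]
\end{lem}
\begin{proof}
Since $\Delta v=2\Div Dv$, it suffices to prove the corresponding bilinear identity for two symmetric trace-free $H^1$-fields $S,D$ with $S_{n\tau}=D_{n\tau}=0$ on $\Gamma$. By approximating their entries in the frame $(n,\tau)$ near $\Gamma$, we may assume them smooth. Let $(s_1,s_2)$ and $(e_1,e_2)$ be their first rows. Expanding both sides gives
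\[
2\Div S\cdot\Div D=\nabla S:\nabla D+2\curl(s_1\nabla e_2-s_2\nabla e_1).
\]
On $\Gamma$ write locally $n=(\cos\alpha,\sin\alpha)$, so that $\partial_\tau\alpha=\kappa$. The boundary conditions mean that $(s_1,s_2)=s_0(\cos2\alpha,\sin2\alpha)$ and $(e_1,e_2)=e_0(\cos2\alpha,\sin2\alpha)$ with scalar functions $s_0,e_0$. Thus $s_1\partial_\tau e_2-s_2\partial_\tau e_1=2\kappa s_0e_0=\kappa\,S:D$, and Stokes' theorem finishes the proof.
\end{proof}

Let $A$ be the self-adjoint operator in $H_\sigma$ associated with the form $2(Dv,Dw)$ on $V_\sigma$. It is known (cf.\ \cite{CMR,Kel}) that
\begin{equation}\label{stokes}
D(A)=W,\qquad Av=-P\Delta v,\qquad \|v\|_{2,2}\le C(\|Av\|_2+\|v\|_2).
\end{equation}
Indeed, with $k=k_{\eta_0}$ and $\zeta=\zeta_{\eta_0}(v)$ one has $2(Dv,Dw)=(\zeta,\curl w)-2(\nabla^\perp(k\cdot v),w)$ on $V_\sigma$. For $v\in D(A)$, the choice $w=\nabla^\perp\psi$ with $\psi\in H^2\cap H^1_0$ shows that $\zeta\in H^1_0(\Omega)$, and div--curl regularity gives \eqref{stokes}.

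\begin{prop}\label{prop:reg}
Let $s(t)=\nu t+\tilde s(t)$ with $\nu>0$ and $\tilde s$ regular, and put $\Phi(t)=\int_0^ts$. There is a strong solution $u\in L^2(0,T;W)\cap C([0,T];V_\sigma)$. With $S=S(Du)$, it satisfies $u'=P(f+\Div S-(u\cdot\nabla)u)$ and
\begin{align}
\frac12\frac{d}{dt}\|u\|_2^2+(S,Du)&=(f,u),\label{en1}\\
\frac{d}{dt}\int_\Omega\Phi(|Du|)+\|u'\|_2^2&=(f-(u\cdot\nabla)u,u'),\label{en2}\\
\frac12\frac{d}{dt}\|\zeta_\eta(u)\|_2^2&=(u',L_\eta u)\qquad(0<\eta\le\eta_0).\label{en3}
\end{align}
The differentiated quantities are absolutely continuous in time.
\end{prop}
\begin{proof}
In this proof constants may depend on $s$. We use the Galerkin method with the eigenfunctions of $A$. Testing with the approximate solution and using Korn's inequality, we bound it in $L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)$.

By \eqref{zeta}, $Av=-\Delta v+2(I-P)\nabla^\perp(k_{\eta_0}\cdot v)$ for $v\in W$. Lemma \ref{lem:id} for $\tilde s$ and the trace inequality therefore give
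\[
(-\Div S(Dv),Av)\ge\frac\nu2\|Av\|_2^2-C\|v\|_{2,2}\|v\|_{1,2}.
\]
In addition, $\|(v\cdot\nabla)v\|_2\le C\|v\|_2^{1/2}\|v\|_{1,2}\|v\|_{2,2}^{1/2}$. Testing with $A$ applied to the approximate solution, we obtain from \eqref{stokes} and Gronwall's lemma a bound in $L^\infty(0,T;V_\sigma)\cap L^2(0,T;W)$. The equation then gives a bound in $H^1(0,T;H_\sigma)$. By the Aubin--Lions theorem \cite[Corollary 4]{Sim}, a subsequence converges in $L^2(0,T;V_\sigma)$, and its limit is the desired solution.

Identity \eqref{en1} is immediate, and \eqref{en2} is the chain rule for convex functionals \cite[Lemme 3.3]{Bre}. Finally, $\zeta=\zeta_\eta(u)$ belongs to $L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$, so that
\[
\frac12\frac d{dt}\|\zeta\|_2^2=\langle\curl u'-2k_\eta\cdot u',\zeta\rangle=(u',L_\eta u).\qedhere
\]
\end{proof}

\section{Second-order estimates for the stationary operator}
In this section $v\in W$ and $\eta\in(0,\eta_0]$ are arbitrary. We abbreviate $E=E(v)$, $\zeta=\zeta_\eta(v)$ and
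\[
K_p=K_p(v):=\int_\Omega(1+|Dv|)^{p-2}|\nabla Dv|^2,\qquad X_p:=1+\|v\|_{2,4/(4-p)}.
\]
The pointwise bound $|\nabla^2v|\le C|\nabla Dv|$ and H\"older's inequality imply
\begin{equation}\label{XK}
X_p\le C\big(E^{(2-p)/4}K_p^{1/2}+E^{1/2}\big).
\end{equation}
The global existence theorem rests on the following two propositions.

\begin{prop}\label{prop:stress}
Let $s$ be regular and satisfy \eqref{H}, and let $S=S(Dv)$. Then
\[
(-\Div S,L_\eta v)\ge\frac{c_0}2K_p-CE-\frac C\eta\big(1+\|v\|_2^2+(S,Dv)\big),
\]
where $C=C(\Omega,p,c_0,C_0)$.
\end{prop}

\begin{prop}\label{prop:conv}
If $\eta\log(1/\eta)E\le1$, then
\[
|((v\cdot\nabla)v,L_\eta v)|\le C\eta\log(1/\eta)E\,K_1+CE,
\]
where $C=C(\Omega)$.
\end{prop}

\begin{rem}
The constant in Proposition \ref{prop:stress} involves no upper bound for $s'$ or for $s(t)/t$. This is why a yield stress, or a viscosity that is unbounded at zero shear rate, is admissible.
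\end{rem}

\subsection{Estimates in the boundary layer}
\begin{lem}\label{lem:layer}
(i) Let $\xi$ be one of the fields $n$, $(n\pm\tau)/\sqrt2$. For $0\le G\in W^{1,1}(\Omega_{2\eta_0})$,
\[
\frac1\eta\int_{\Omega_\eta}G\le C\int_{\Omega_{2\eta_0}}(G+|\xi\cdot\nabla G|).
\]

(ii) If $G\in W^{1,r}(\Omega_\eta)$ vanishes on $\Gamma$, then $\|G\|_{L^r(\Omega_\eta)}\le C\eta\|\partial_nG\|_{L^r(\Omega_\eta)}$.
\end{lem}
\begin{proof}
(i) The divergence of $\min\{d/\eta,1\}\chi(d/(2\eta_0))G\xi$ has integral zero. The term in which the first factor is differentiated equals $-\eta^{-1}(\xi\cdot n)G$ on $\Omega_\eta$ and vanishes elsewhere, and $\xi\cdot n\ge1/\sqrt2$. The other terms are bounded by $C(G+|\xi\cdot\nabla G|)$.

(ii) This is the one-dimensional Poincar\'e inequality on each normal segment.
\end{proof}

When both derivatives fall on the cut-off, a factor $\eta^{-2}$ appears. It multiplies only the shear stress $S_{n\tau}$, which vanishes on $\Gamma$. The next lemma uses this to recover one power of $\eta$.

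\begin{lem}\label{lem:shear}
Under the assumptions of Proposition \ref{prop:stress}, for every $\delta\in(0,1)$,
\[
\frac1{\eta^2}\int_{\Omega_\eta}|S_{n\tau}||v|\le C\delta K_p+\frac{C_\delta}\eta\big(1+\|v\|_2^2+(S,Dv)\big),
\]
with $C$ independent of $\delta$.
\end{lem}
\begin{proof}
Put $\Psi(t)=\int_0^ta_p$. Since $a_p$ is concave and increasing with $a_p(0)=0$ and $a_p(t)\le t$, we have
\begin{equation}\label{Psi}
\Psi(t)\le ta_p(t)\le2\Psi(t),\qquad\Psi(2t)\le4\Psi(t),\qquad\Psi(t)\le t^2/2.
\end{equation}

\textbf{Step 1.} In $\Omega_\eta$ set $\rho=|Dv|$ and $z=(1+\rho)^{(p-2)/2}(Dv)_{n\tau}$. We claim that
\begin{equation}\label{young}
|S_{n\tau}||v|\le C\delta z^2+C_\delta\big(1+\Psi(|v|)\big).
\end{equation}
We may assume $\beta:=|(Dv)_{n\tau}|/\rho\in(0,1]$, as otherwise $S_{n\tau}=0$. Then $|S_{n\tau}|=\beta s(\rho)\le C_0(1+\beta a_p(\rho))$. Considering $\rho\le1$ and $\rho\ge1$ separately, we see that $Y:=\beta^2\rho^p\le1+2z^2$.

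If $p>1$, then $a_p(\rho)\le C\rho^{p-1}$ and $\beta\le\beta^{2/p'}$. Hence
\[
\beta a_p(\rho)|v|\le CY^{1/p'}|v|\le\delta Y+C_\delta|v|^p.
\]
If $p=1$, then $1+\rho\le(1+Y)/\beta^2$ and $2\beta\log(1/\beta)\le1$, so that $\beta a_1(\rho)\le1+\log(1+Y)$. The inequality $\log x\le x$ with $x=(1+Y)/(1+|v|/\delta)$ gives
\[
|v|\log(1+Y)\le\delta(1+Y)+|v|\log(1+|v|/\delta).
\]
At infinity $\Psi(t)$ grows like $t^p$ if $p>1$ and like $t\log t$ if $p=1$. This proves \eqref{young} in both cases.

\textbf{Step 2.} The function $z\in H^1(\Omega_\eta)$ vanishes on $\Gamma$, and $|\partial_nz|\le2(1+\rho)^{(p-2)/2}|\nabla Dv|$. By Lemma \ref{lem:layer}(ii),
\[
\eta^{-2}\int_{\Omega_\eta}z^2\le CK_p.
\]

\textbf{Step 3.} To estimate $\Psi(|v|)$ we argue as in the trace theorem for fields of bounded deformation \cite{TS}. Let $\xi_\pm=(n\pm\tau)/\sqrt2$ and $w_\pm=v\cdot\xi_\pm$. Then $|\xi_\pm\cdot\nabla w_\pm|\le|Dv|+C|v|$. Since $a_p(x)y\le a_p(x)x+a_p(y)y$, we obtain from \eqref{Psi}
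\[
|\xi_\pm\cdot\nabla\Psi(|w_\pm|)|\le C\big(a_p(|Dv|)|Dv|+|v|^2\big)\le C(S:Dv+|v|^2).
\]
Moreover $\Psi(|v|)\le4\Psi(|w_+|)+4\Psi(|w_-|)$. Lemma \ref{lem:layer}(i) now yields
\[
\eta^{-1}\int_{\Omega_\eta}\big(1+\Psi(|v|)\big)\le C\big(1+\|v\|_2^2+(S,Dv)\big).
\]
Integrating \eqref{young} and inserting Steps 2 and 3 completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stress}}
Let $q=4/(4-p)$, so that $q'=4/p$, and put $m=1+|v|+|\nabla v|$. The lower-order terms will be bounded by
\[
R:=\|S\|_{q'}X_p+\int_\Gamma|S|\,m+\frac1\eta\int_{\Omega_\eta}|S|\,m.
\]
Since $p\le2$, assumption \eqref{H} implies $|S|\le Cm^{p/2}$. Furthermore,
\[
\|m^{p/2}\|_{q'}=\|m\|_2^{p/2}\le CE^{p/4},\qquad \|m^{1+p/2}\|_{1,1}\le CE^{p/4}X_p.
\]
The trace theorem in $W^{1,1}$, Lemma \ref{lem:layer}(i) and \eqref{XK} thus give
\begin{equation}\label{R}
R\le CE^{p/4}X_p\le C\big(E^{1/2}K_p^{1/2}+E\big).
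\end{equation}

By \eqref{zeta}, and because $P(\zeta k_\eta)\in V_\sigma$,
\[
(-\Div S,L_\eta v)=(\Div S,\Delta v)-2\big(\Div S,\nabla^\perp(k_\eta\cdot v)\big)-2\big(S,\nabla P(\zeta k_\eta)\big)=:I_1+I_2+I_3.
\]
By \eqref{H}, both $s'(t)$ and $s(t)/t$ are at least $c_0(1+t)^{p-2}$. Hence Lemma \ref{lem:id} gives
\[
I_1\ge c_0K_p-CR.
\]

For $I_2$, write $k_\eta\cdot v=\chi(d/\eta)\phi$ with $\phi=\kappa\,\tau\cdot v$. As $\chi(d/\eta)=1$ near $\Gamma$, integration by parts leads to
\[
I_2=2\big(S,\nabla\nabla^\perp(\chi(d/\eta)\phi)\big)-2\int_\Gamma Sn\cdot\nabla^\perp\phi.
\]
The volume integrand vanishes outside $\Omega_\eta$. Inside $\Omega_\eta$ we have
\[
\big|\nabla\nabla^\perp(\chi(d/\eta)\phi)-\eta^{-2}\chi''(d/\eta)\,\phi\,\tau\otimes n\big|\le C\big(|\nabla^2v|+\eta^{-1}m\big).
\]
Consequently,
\[
|I_2|\le CR+C\eta^{-2}\int_{\Omega_\eta}|S_{n\tau}||v|.
\]

The term $I_3$ contains the contribution of the pressure. We have $P(\zeta k_\eta)=\zeta k_\eta-\nabla h$, where $\Delta h=\Div(\zeta k_\eta)$ and $\partial_nh=0$. Because $\tau\cdot\nabla d=0$, no derivative of the cut-off occurs in this divergence. Explicitly, with $\chi=\chi(d/\eta)$,
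\[
\Div(\zeta k_\eta)=\chi\,\zeta\Div(\kappa\tau)+\chi\,\kappa\tau\cdot\nabla\curl v-2\chi^2\kappa\tau\cdot\nabla\phi.
\]
The $W^{2,q}$-estimate for the Neumann problem therefore gives $\|\nabla^2h\|_q\le CX_p$. In addition, $|\nabla(\zeta k_\eta)|\le C(|\nabla^2v|+\eta^{-1}m)$ in $\Omega_\eta$, and $\zeta k_\eta=0$ elsewhere. Thus $|I_3|\le CR$.

It remains to apply Young's inequality in \eqref{R} and Lemma \ref{lem:shear} with a small $\delta$. \qed

\subsection{Proof of Proposition \ref{prop:conv}}
Put $J=((v\cdot\nabla)v,L_\eta v)$, $\ell=\log(1/\eta)\ge1$ and $X=X_1=1+\|v\|_{2,4/3}$. By \eqref{transport},
\[
J=2(\zeta,G),\qquad G:=((v\cdot\nabla)k_\eta)\cdot v+k_\eta\cdot(I-P)[(v\cdot\nabla)v].
\]
The function $G$ vanishes outside $\Omega_\eta$, and $|(v\cdot\nabla)k_\eta|\le C(|v|+\eta^{-1}|v\cdot n|)$. Lemma \ref{lem:layer}(ii) applied to $v\cdot n$, together with the boundedness of $P$, gives
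\[
\|G\|_r\le C\|v\|_\infty\|v\|_{1,r}\qquad(r=2,4).
\]
In $\Omega_\eta$ we have $|\zeta|\le|\curl v-2\kappa\,\tau\cdot v|+C|v|$. We apply Lemma \ref{lem:layer}(ii) to the first summand and Lemma \ref{lem:layer}(i) to $|v|^{4/3}$, and find
\[
\|\zeta\|_{L^{4/3}(\Omega_\eta)}\le C\big(\eta X+\eta^{3/4}E^{1/2}\big).
\]
Since $\|v\|_{1,4}\le CX$ by Sobolev's embedding, and $\eta^{3/4}E^{1/2}X\le\eta X^2+\eta^{1/2}E$, we arrive at
\begin{equation}\label{J}
|J|\le C\|v\|_\infty\min\big\{E,\ \eta X^2+\eta^{1/2}E\big\}.
\end{equation}

Suppose first that $X\le\eta^{-2}$. The Brezis--Wainger inequality \cite{BW} states that
\[
\|w\|_\infty\le C\big(\log(e+\|w\|_{1,4})\big)^{1/2}\qquad\text{whenever }\|w\|_{1,2}\le1.
\]
With $w=E^{-1/2}v$ it yields $\|v\|_\infty\le C(\ell E)^{1/2}$. The second bound in \eqref{J} and the assumption $\eta\ell E\le1$ then give
\begin{equation}\label{J2}
|J|\le C\eta\ell E^{1/2}X^2+CE.
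\end{equation}
If instead $X>\eta^{-2}$, the first bound in \eqref{J} gives $|J|\le CXE\le C\eta^2EX^2\le C\eta X^2$, so that \eqref{J2} holds again.

By \eqref{XK}, $X^2\le C(E^{1/2}K_1+E)$. Substituting this into \eqref{J2} proves the proposition. \qed

\section{Global well-posedness of the non-stationary problem}
The following two theorems are our main results. They require no smallness of the data and no condition on the shape of $\Omega$.

\begin{thm}\label{thm:ex}
Assume \eqref{H} with $1\le p\le2$, and \eqref{data}. Then \eqref{pde}--\eqref{ic} has a strong solution $u$ on $(0,T)$ such that
\[
u\in L^2\big(0,T;W^{2,4/(4-p)}(\Omega)\big),\qquad(1+|Du|)^{p/2}\in L^2(0,T;H^1(\Omega)).
\]
\end{thm}

\begin{thm}\label{thm:un}
Under the same assumptions, every strong solution with the data $u_0,f$ coincides with $u$. If $p>1$, so does every Leray--Hopf solution.
\end{thm}

\begin{rem}
(i) Uniqueness refers to the velocity. If $s(0)>0$, the stress need not be determined where $Du=0$.

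(ii) We do not assert the H\"older continuity of $\nabla u$, which \cite{MT} obtains for $p\ge5/3$ with smoother laws and initial data.
\end{rem}

\subsection{Regularization and a priori estimates}\label{sec:apriori}
The function $\sigma:=s-c_0a_p$ is continuous, non-negative and non-decreasing. For $\epsilon\in(0,1]$, let $\sigma_\epsilon$ be the convolution of $\operatorname{sgn}(t)\min\{\sigma(|t|),1/\epsilon\}$ with an even non-negative mollifier supported in $[-\epsilon,\epsilon]$. Put $s_\epsilon=c_0a_p+\sigma_\epsilon$.

Then $s_\epsilon$ is regular, $s_\epsilon(t)\le s(t+\epsilon)$, and $s_\epsilon\to s$ locally uniformly on $(0,\infty)$. Moreover $s_\epsilon$ satisfies \eqref{H} with the constants $c_0$ and $2C_0$. Let $u_\epsilon$ be the solution given by Proposition \ref{prop:reg} for the flow curve $\epsilon t+s_\epsilon(t)$, and let $S_\epsilon$ be its stress.

\begin{lem}\label{lem:apriori}
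There is a constant $C$, independent of $\epsilon$, such that
\[
\sup_{[0,T]}E(u_\epsilon)+\int_0^T\big(K_p(u_\epsilon)+\|u_\epsilon\|_{2,4/(4-p)}^2+\|u_\epsilon'\|_2^2\big)\,dt\le C.
\]
\end{lem}
\begin{proof}
We omit the subscript $\epsilon$ from $u_\epsilon,S_\epsilon$ and write $E(t)=E(u(t))$, which is continuous in $t$.

\textbf{Step 1.} By \eqref{en1}, $u$ is bounded in $L^\infty(0,T;H_\sigma)$ and
\[
b:=1+\|u\|_2^2+(S,Du)+\|f\|_{1,2}^2
\]
is bounded in $L^1(0,T)$, uniformly in $\epsilon$. By \eqref{en3},
\[
\frac12\frac d{dt}\|\zeta_\eta(u)\|_2^2+(-\Div S,L_\eta u)=(f-(u\cdot\nabla)u,L_\eta u).
\]
We apply Proposition \ref{prop:stress} twice: to $s_\epsilon$, and, with $p=2$ and the factor $\epsilon\le1$, to the flow curve $t$. On the right-hand side we use \eqref{force}, Proposition \ref{prop:conv} and $K_1\le K_p$. It follows that there is $\gamma\in(0,1]$, independent of $\epsilon$, such that
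\begin{equation}\label{diffineq}
\frac d{dt}\|\zeta_\eta(u)\|_2^2+\frac{c_0}2K_p(u)\le\frac C\eta\,b\qquad\text{for a.a. $t$ with }\ \eta\log(1/\eta)E(t)\le\gamma.
\end{equation}
Here we have also used that $E(t)\le1/\eta$ for such $t$.

For $M\ge e$ put $\eta(M)=\gamma'/(M\log M)$, where $\gamma'\in(0,\eta_0]$ is fixed so that $\gamma'(2+\log(1/\gamma'))\le\gamma$. Then \eqref{diffineq} holds with $\eta=\eta(M)$ for almost all $t$ with $E(t)\le M$.

\textbf{Step 2.} Choose $M_0\ge e$, independent of $\epsilon$, with $M_0\ge E(u_0)$ and $M_0\ge1+\sup_t\|u\|_2^2$. Set $M_j=(4C_1^2)^jM_0$. Suppose that $E$ reaches the level $M_N$ in $[0,T]$. For $0\le j\le N$, let $t_j$ be the first time at which $E=M_j$.

On $[t_j,t_{j+1}]$ we have $E\le M_{j+1}$. We integrate \eqref{diffineq} over this interval with the fixed width $\eta=\eta(M_{j+1})$. Using \eqref{equiv} at both end points, we obtain
\[
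M_{j+1}\le C_1\Big(M_0+C_1M_j+\frac C\eta\int_{t_j}^{t_{j+1}}b\Big)\le\frac12M_{j+1}+CM_{j+1}\log M_{j+1}\int_{t_j}^{t_{j+1}}b.
\]
Summation over $j$ gives
\[
\sum_{j=1}^N\frac1{\log M_0+j\log(4C_1^2)}\le C\int_0^Tb\le C.
\]
The left-hand side tends to infinity with $N$. Hence $N$ is bounded independently of $\epsilon$, and so is $\sup E$.

\textbf{Step 3.} Now \eqref{diffineq} holds on all of $(0,T)$ with a single $\eta$ independent of $\epsilon$. This bounds $\int_0^TK_p(u)$ and, by \eqref{XK}, the second derivatives of $u$. Since
\[
\|(u\cdot\nabla)u\|_2\le\|u\|_4\|\nabla u\|_4\le CE^{1/2}\|u\|_{2,4/3},
\]
the convection term is bounded in $L^2(Q)$. Finally, $0\le\Phi(t)\le C(1+t^2)$ uniformly in $\epsilon$, so \eqref{en2} bounds $u'$ in $L^2(Q)$.
\end{proof}

\subsection{Limiting procedure as $\epsilon\to0$ and proof of Theorem \ref{thm:ex}}\label{sec:limit}
By Lemma \ref{lem:apriori} and the Aubin--Lions theorem, there is a subsequence along which
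\[
u_\epsilon\to u\ \text{ in }C([0,T];H_\sigma)\cap L^2(0,T;V_\sigma),\qquad Du_\epsilon\to Du\ \text{ a.e.\ in }Q.
\]
Since $|S_\epsilon|\le C(1+|Du_\epsilon|)$, we may also assume that $S_\epsilon\rightharpoonup S$ and $u_\epsilon'\rightharpoonup u'$ in $L^2(Q)$. Thus \eqref{wf} and \eqref{ic} hold. The asserted regularity follows from weak lower semicontinuity, because $\|\nabla(1+|Du_\epsilon|)^{p/2}\|_2^2\le K_p(u_\epsilon)$.

It remains to check \eqref{law}. On $\{Du\ne0\}$, $S_\epsilon$ converges a.e.\ to $s(|Du|)Du/|Du|$, which therefore equals $S$. On $\{Du=0\}$, the positive part $(|S_\epsilon|-s(0))_+$ tends to zero a.e. It is bounded in $L^2$, so it also tends to zero in $L^1$. By convexity, $|S|\le s(0)$ a.e.\ on this set. \qed

\subsection{Proof of Theorem \ref{thm:un}}
We adapt the argument of Yudovich \cite{Yud}. Let $v$ be a second solution and put $w=v-u$. Set $m=2$ if $v$ is a strong solution and $m=p$ if $v$ is a Leray--Hopf solution. Then $\|w\|_{2m}$ belongs to $L^\infty(0,T)$ in the first case and to $L^p(0,T)$ in the second.

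Put $F=(1+|Du|)^{p/2}$. For large $r$, the Sobolev inequality $\|F\|_r\le C\sqrt r\,\|F\|_{1,2}$ and H\"older's inequality give
\begin{equation}\label{yud}
\|Du\|_r\le Cr\|F\|_{1,2}^{2/p},\qquad \big\||w|^2\big\|_{r'}\le\|w\|_2^{2(1-\theta)}\|w\|_{2m}^{2\theta},\qquad\theta:=\frac{m'}r.
\end{equation}
We claim that
\begin{equation}\label{rel}
\frac12\|w(t)\|_2^2\le-\int_0^t(w\otimes w,Du).
\end{equation}
If $v$ is strong, this follows by testing both equations with $w$, because the relation \eqref{law} is monotone.

Let $v$ be a Leray--Hopf solution. By \eqref{yud} and Korn's inequality, $u\in L^p(0,T;W^{1,r})$ for every $r<\infty$. The interpolation in \eqref{yud}, applied to $v$, shows that $v\otimes v\in L^{p'}(0,T;L^{r'})$ for large $r$. We approximate $u$ by smooth fields in $H^1(0,T;L^2)\cap L^p(0,T;W^{1,r})$ and apply $P$ to them. This shows that $\varphi=u$ is admissible in \eqref{LH1}. Likewise $v(t)$ is admissible in \eqref{wf}, since $u',(u\cdot\nabla)u\in L^2(Q)$ and $S\in L^{p'}(Q)$. Combining these two identities with \eqref{LH2} and the energy identity for $u$, we get
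\[
\frac12\|w(t)\|_2^2+\int_0^t(\tilde S-S,Dw)\le-\int_0^t((w\cdot\nabla)u,v).
\]
Since $((w\cdot\nabla)u,u)=0$, monotonicity gives \eqref{rel}.

Let $y=\|w\|_2^2$, and let $r$ be so large that $2\theta\le m-1$. By \eqref{yud} and \eqref{rel},
\[
y(t)\le Cr\int_0^th\,y^{1-\theta},\qquad h:=\|F\|_{1,2}^{2/p}(1+\|w\|_{2m})^{m-1}\in L^1(0,T),
\]
where $C$ does not depend on $r$. If $y=0$ on $[0,t_0]$, integrating this inequality gives
\[
y(t)\le\Big(Cm'\int_{t_0}^th\Big)^{r/m'}\qquad(t\ge t_0).
\]
Letting $r\to\infty$, we find $y(t)=0$ as long as $Cm'\int_{t_0}^th\le1/2$. Finitely many such steps cover $[0,T]$. \qed

\section{Vanishing viscosity limit for the Bingham problem}
Fix $g>0$. For $\nu\in(0,1]$, let $u^\nu$ be the strong solution for $s(t)=g+\nu t$. The bounds of the previous section degenerate as $\nu\to0$. Nevertheless, the following holds.

\begin{thm}\label{thm:inv}
Assume \eqref{data}. There exists $T_*\in(0,T]$ such that $\{u^\nu\}_{0<\nu\le1}$ is bounded in $L^\infty(0,T_*;V_\sigma)\cap H^1(0,T_*;H_\sigma)$. Every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges in $C([0,T_*];H_\sigma)$ to a strong solution of \eqref{pde}--\eqref{ic} on $(0,T_*)$ with $s\equiv g$.
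\end{thm}

\subsection{A trace inequality}
The plastic dissipation controls the derivatives of the direction of $Dv$, but not those of its modulus. This is still enough to estimate the boundary term in Lemma \ref{lem:id}.

Let $(e_1,e_2)$ be the first row of $Dv$, and put
\[
\varrho=(e_1^2+e_2^2)^{1/2},\qquad\Theta=\frac{|e_1\nabla e_2-e_2\nabla e_1|}{\varrho}\quad(\Theta=0\text{ where }\varrho=0).
\]
The proof below uses a nonlinear function of $\nabla v$ with controlled divergence, a device similar to the entropies of Jin and Kohn \cite{JK}.

\begin{lem}\label{lem:trace}
For $v\in W$ we have
\[
\|v\|_\infty+\int_\Gamma|\nabla v|\le C\big(\|v\|_{1,1}+\|\Theta\|_1\big).
\]
\end{lem}
\begin{proof}
Let $\mathsf M$ be the matrix with the rows $\nabla^\perp v_1$ and $\nabla^\perp v_2$. It is symmetric and divergence-free, and
\[
\mathsf M=wI+\mathsf M^\circ,\qquad w=\tfrac12\curl v,\qquad\mathsf M^\circ=\begin{pmatrix}-e_2&e_1\\e_1&e_2\end{pmatrix}.
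\]
Its eigenvalues are $w\pm\varrho$. Its absolute value is therefore
\[
\mathsf N:=\sqrt{\mathsf M^2}=\mu I+\frac w\mu\mathsf M^\circ,\qquad\mu:=\max\{|w|,\varrho\},
\]
with $\mathsf N=0$ where $\mu=0$. This is a Lipschitz function of $\nabla v$, so $\mathsf N\in H^1(\Omega)$.

On $\{\pm w\ge\varrho\}$ we have $\mathsf N=\pm\mathsf M$, and hence $\Div\mathsf N=0$ a.e.\ there. On $\{\varrho>|w|\}$ put $\Lambda=\mathsf M^\circ/\varrho$. Then $\Lambda^2=I$ and $\varrho|\Div\Lambda|=\Theta$. From $0=\Div\mathsf M=\nabla w+\Lambda\nabla\varrho+\varrho\Div\Lambda$ we obtain
\[
\Div\mathsf N=\nabla\varrho+\Lambda\nabla w+w\Div\Lambda=(wI-\varrho\Lambda)\Div\Lambda.
\]
Thus $|\Div\mathsf N|\le2\Theta$ a.e.\ in $\Omega$.

On $\Gamma$ we have $n\cdot\mathsf M^\circ n=-(Dv)_{n\tau}=0$, so that $n\cdot\mathsf Nn=\mu\ge c|\nabla v|$. The divergence theorem for $\chi(d/\eta_0)\mathsf Nn$ now bounds $\int_\Gamma|\nabla v|$ by $CZ$, where $Z:=\|v\|_{1,1}+\|\Theta\|_1$. Since $W^{1,1}(\Gamma)\subset L^\infty(\Gamma)$, we also have $|v|\le CZ$ on $\Gamma$.

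Next let $\varphi\in C_0^\infty(\mathbb R)$ and $\psi(x)=\int_{-\infty}^{x_1}\varphi$. Then
\[
\int_\Omega\varphi(x_1)\mathsf N_{11}=\int_\Gamma\psi\,(\mathsf Nn)_1-\int_\Omega\psi\,(\Div\mathsf N)_1\le CZ\|\varphi\|_{L^1(\mathbb R)}.
\]
Because $\mathsf N_{11}\ge|\mathsf M_{11}|=|\partial_2v_1|$, the integral of $|\partial_2v_1|$ over almost every vertical section of $\Omega$ is at most $CZ$. Together with the bound on $\Gamma$, this gives $\|v_1\|_\infty\le CZ$. The component $v_2$ is treated in the same way on horizontal sections.
\end{proof}

\subsection{Estimates uniform in $\nu$}
From now on $k=k_{\eta_0}$ and $\zeta=\zeta_{\eta_0}(v)$. For $v\in W$ and $\epsilon\in(0,1]$ put
\[
\lambda=\frac{Dv}{(|Dv|^2+\epsilon^2)^{1/2}},\qquad K_*=\int_\Omega\nabla\lambda:\nabla Dv\ge0,\qquad B=E^{1/2}+E^{1/4}K_*^{1/2}.
\]

\begin{lem}\label{lem:plastic}
We have $\|v\|_\infty\le CB$ and $(\Div\lambda,\nabla^\perp\zeta)\ge K_*-CB$, where $C=C(\Omega)$.
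\end{lem}
\begin{proof}
Let $\rho_\epsilon=(|Dv|^2+\epsilon^2)^{1/2}$. The derivative of the map $Dv\mapsto\lambda$ has the eigenvalue $\epsilon^2/\rho_\epsilon^3$ in the direction of $Dv$ and the eigenvalue $1/\rho_\epsilon$ orthogonally to it. Hence
\[
\Theta^2+|Dv|^2|\nabla\lambda|^2\le2\rho_\epsilon\,\nabla\lambda:\nabla Dv.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:trace},
\begin{equation}\label{B}
\|v\|_\infty+\int_\Gamma|\nabla v|+\int_\Omega|Dv||\nabla\lambda|\le CB.
\end{equation}
Since $|\lambda|\le1$, Lemma \ref{lem:id} gives $(\Div\lambda,\Delta v)\ge K_*-CB$. In view of \eqref{zeta}, it remains to bound the product of $\Div\lambda$ with
\[
\nabla^\perp(k\cdot v)=2\big((Dv)k\big)^\perp+\big((\nabla k)^\top v\big)^\perp-(k\cdot\nabla)v^\perp.
\]
The first summand is controlled by \eqref{B}. The second contributes at most $C\|v\|_{1,1}$ after an integration by parts. For the third we integrate by parts twice, using $k\cdot n=0$ on $\Gamma$:
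\[
\big(\Div\lambda,(k\cdot\nabla)v^\perp\big)=\int_\Gamma\lambda n\cdot(k\cdot\nabla)v^\perp-(\lambda,\nabla v^\perp\nabla k)+\big(\lambda\Div k+(k\cdot\nabla)\lambda,\nabla v^\perp\big).
\]
This identity holds for smooth $v$ and extends to $H^2$ by density. Now $\nabla v^\perp=-wI+\mathsf M^\circ$ with $|\mathsf M^\circ|=|Dv|$, and $(k\cdot\nabla)\lambda$ is trace-free. Hence all terms on the right are bounded by $CB$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}
Let $u$ be the solution given by Proposition \ref{prop:reg} for $s(t)=\nu t+gt(t^2+\epsilon^2)^{-1/2}$, so that $S=\nu Du+g\lambda$. The constants below do not depend on $\nu$ or $\epsilon$. By \eqref{zeta},
\[
2(\Div Du,\nabla^\perp\zeta)=\big(\nabla^\perp\zeta+2\nabla^\perp(k\cdot u),\nabla^\perp\zeta\big)\ge-CE.
\]
We write the right-hand side of \eqref{en3} as $-(u',\nabla^\perp\zeta)-2(u',\zeta k)$ and insert the equation in the first term only. Using \eqref{force}, \eqref{transport} and Lemma \ref{lem:plastic}, we get
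\[
\frac12\frac d{dt}\|\zeta\|_2^2+gK_*\le C\big(B+E+\|u\|_\infty E+(\|f\|_{1,2}+\|u'\|_2)E^{1/2}\big).
\]
Since $\|u\|_\infty\le CB$, Young's inequality turns this estimate and \eqref{en2} into
\begin{align}
\frac d{dt}\|\zeta\|_2^2+gK_*&\le C\big(E^{5/2}+\|f\|_{1,2}^2+E^{1/2}\|u'\|_2\big),\label{i1}\\
2\frac d{dt}\int_\Omega\Phi(|Du|)+\|u'\|_2^2&\le2\|f\|_2^2+C_2\big(E^2+E^{3/2}K_*\big).\label{i2}
\end{align}

Let $M>E(u_0)$ and $\delta=\min\{1,g/(C_2M^{3/2})\}$. We add $\delta$ times \eqref{i2} to \eqref{i1}. As long as $E\le M$, this gives
\[
\frac d{dt}\Big(\|\zeta\|_2^2+2\delta\int_\Omega\Phi(|Du|)\Big)+\frac\delta2\|u'\|_2^2\le C_M\big(1+\|f\|_{1,2}^2\big).
\]
We have $0\le\int_\Omega\Phi(|Du|)\le CE$. Using also \eqref{equiv} and \eqref{en1}, we conclude that, as long as $E\le M$,
\[
E(u(t))+\frac\delta2\int_0^t\|u'\|_2^2\le C_3+C_M\int_0^t\big(1+\|f\|_{1,2}^2\big),
\]
where $C_3\ge E(u_0)$ does not depend on $M$. Take $M=C_3+2$, and choose $T_*>0$ so that the last term is at most $1$ for $t\le T_*$. By continuity, $E<M$ on $[0,T_*]$, and $u'$ is bounded in $L^2(0,T_*;H_\sigma)$.

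For fixed $\nu$, the present flow curves satisfy \eqref{H} with $p=2$, uniformly in $\epsilon$. The arguments of Subsections \ref{sec:apriori} and \ref{sec:limit}, together with Theorem \ref{thm:un}, show that $u\to u^\nu$ as $\epsilon\to0$. Thus $u^\nu$ inherits the bounds above.

Finally let $\nu\to0$. The stress of $u^\nu$ has the form $S^\nu=\nu Du^\nu+g\lambda^\nu$, with $|\lambda^\nu|\le1$ and $\lambda^\nu:Du^\nu=|Du^\nu|$. Along a subsequence, $u^\nu$ converges to some $u$ weakly-$*$ in $L^\infty(0,T_*;V_\sigma)\cap H^1(0,T_*;H_\sigma)$ and strongly in $C([0,T_*];L^4(\Omega))$. Moreover $S^\nu\rightharpoonup S$ in $L^2$, with $|S|\le g$. The limit satisfies \eqref{wf} and \eqref{ic}. Testing each equation with its own solution, we find
\[
\int_0^{T_*}(S,Du)=\int_0^{T_*}(f-u',u)=\lim_{\nu\to0}\int_0^{T_*}(S^\nu,Du^\nu)\ge g\int_0^{T_*}\|Du\|_1 .
\]
Since $|S|\le g$, this forces $S:Du=g|Du|$ a.e., which is \eqref{law} for $s\equiv g$. \qed

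\begin{rem}
If the convection term is dropped from \eqref{pde}, then $E^{5/2}$ is replaced by $E$ in \eqref{i1}, and the terms with $C_2$ disappear from \eqref{i2}. Gronwall's lemma then gives $T_*=T$, and the limit is unique by monotonicity. With convection we have proved neither property for $s\equiv g$. The argument of Section 4 does not carry over, because Proposition \ref{prop:conv} requires control of $\nabla|Dv|$.
\end{rem}

\end{document}
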